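# One formula for Neofytidis's branched double coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neofytidis proved that $S^1\times\#_k(S^{n-2}\times S^1)$ is a branched double cover of the connected sum of $k$ copies of the twisted $S^{n-2}$-bundle over $S^2$. We give a short proof that writes down the covering for all $n\ge4$ and all $k$ in one formula. The formula works because a loop of rotations becomes its own reverse when its axis is turned upside down. It also applies to bundles over $S^2$ with arbitrary fibre whose clutching loop has finite order.

## 1. The theorem and previous work

Let $S^{n-2}\widetilde\times S^2$ be the non-trivial $S^{n-2}$-bundle over $S^2$ with structure group $\mathrm{SO}(n-1)$.

**Theorem 1** (Neofytidis [6, Theorem 1])**.** *For every $n\ge4$ and $k\ge0$ there is a smooth branched double covering*
$$S^1\times\#_k(S^{n-2}\times S^1)\longrightarrow\#_k(S^{n-2}\widetilde\times S^2).$$

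An empty connected sum is a sphere. Our branched coverings are ordinary coverings away from a codimension-two submanifold of the target. At each point above that submanifold they have the form $(w,v)\mapsto(w^2,v)$ in smooth charts in $\mathbb C\times\mathbb R^{n-2}$. In particular they satisfy the definition in [6].

### The known proof

The only earlier proof I know is that of [6], which adapts a three-dimensional construction of Kotschick and Neofytidis [3]. It has four steps.

1. Pull the bundle back along the branched double covering $T^2\to S^2$.
2. Trivialize the pullback, using the classification of sphere bundles over $T^2$.
3. Find a ball in the target whose preimage is a fibred neighbourhood of a circle factor.
4. Glue two coverings by a fibre sum upstairs and a connected sum downstairs, recognize the new source as a product, and iterate.

Steps 3 and 4 also require the trivialization from step 2 to be compatible with the covering over the ball. This can be arranged, but it is a further step, left implicit in [6].

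Auckly, Baykur, Casals, Kolay, Lidman and Zuddas [1, §2.2, Step 3] later gave two descriptions of the analogous covering of the untwisted sum $\#_k(S^2\times S^2)$. Both glue together $k$ copies of a covering.

### What is new

The proof in §2 replaces all four steps by the explicit map (5). Its source is a product by definition, and all $k$ summands are handled at once. It therefore needs no classification of bundles over the torus, no adjustment of a trivialization, no equivariant sum of coverings and no induction on coverings.

The same formula proves the untwisted result [6, Theorem 3], which is a separate construction there. It also gives an extension to other fibres of the kind suggested in [6, Remark 1]. This is Theorem 2 in §3, which is not needed for Theorem 1.

### Credit for the ingredients

Covering the normal discs of the binding of an open book by annuli is Montesinos's idea [5]. He used it to reprove Sakuma's theorem [7] that every closed oriented 3-manifold has a branched double cover that fibres over the circle. The construction is recalled in [1, §2.2, Step 4], where it is applied to $\#_k(S^1\times S^2)$.

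The description of the source and target in Step 1 below is standard; compare [1, §2.2, Step 3] and the open books in [2]. Turning over the axis of rotation is a form of the classical belt trick.

In general Montesinos's construction gives only a bundle over the circle. The observation made here is that, for our targets, inserting the belt trick into the formula makes the source a product. No theorem from these papers is used.

## 2. Proof of Theorem 1

Write $D^1=[-1,1]$, $S^0=\{\pm1\}$ and $S^1=\partial D^2\subset\mathbb C$. Corners are rounded as usual. We use the standard fact that two manifolds glued along their boundaries acquire a smooth structure from any choice of collars, and that the diffeomorphism type is independent of this choice [4, Theorem 1.4].

Let $F=S^{n-2}\subset\mathbb R^3\oplus\mathbb R^{n-4}$. For $z=e^{i\theta}$, let $R(z)$ be the rotation of $\mathbb R^3$ through the angle $\theta$ about $e_3$, extended by the identity on $\mathbb R^{n-4}$. The twisted bundle is the bundle with clutching loop $R$ [8, §§18, 26]. That is, it is obtained from $S^2\times F$ by cutting out $D^2\times F$ and regluing it by $(z,x)\mapsto(z,R(z)x)$.

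The reflection in $e_3^\perp$ commutes with $R$, so it reverses the orientation of the twisted bundle, as it does that of $S^1\times F$. Thus the connected sums in Theorem 1 do not depend on orientations.

### Step 1. The source and the target

Let $P$ be the boundary connected sum of $k$ copies of $[0,1]\times F$, formed along discs in the ends $\{0\}\times F$. For $k=0$, let $P=D^{n-1}$. So $P$ is an $(n-1)$-ball with $k$ holes. Its boundary consists of the $k$ untouched ends $\{1\}\times F$, which we call $F_1,\dots,F_k$, and one further sphere $F_0$. Let $\mathrm{SO}(n-1)$ act on $\partial P$ in the standard way on $F_1,\dots,F_k$ and trivially on $F_0$.

For $q=1,2$, the product $D^q\times P$ is the boundary connected sum of $k$ copies of $D^q\times[0,1]\times F\cong D^{q+1}\times F$. Taking boundaries gives
$$(S^{q-1}\times P)\cup(D^q\times\partial P)\cong\#_k(S^q\times F).$$
For $q=1$ this says
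$$N:=(S^0\times P)\cup(D^1\times\partial P)\cong\#_k(S^{n-2}\times S^1).\tag{1}$$

For $q=2$ and $i\ge1$, the piece $D^2\times F_i$ is the part of the $i$-th summand $S^2\times F$ lying over a disc in $S^2$. It is disjoint from the discs used to form the sum. Regluing it by $R$ therefore turns that summand into the twisted bundle. Hence
$$Y:=(S^1\times P)\cup_R(D^2\times\partial P)\cong\#_k(S^{n-2}\widetilde\times S^2),\tag{2}$$
where a boundary point $(z,x)$ of the first piece is glued to the point $(z,R(z)x)$ of the second.

### Step 2. Turning over the circle and the axis

Define $j\colon S^1\times D^1\to D^2$ by
$$j(e^{i\theta},t)=\frac{\cosh t}{\cosh 1}\cos\theta+i\,\frac{\sinh t}{\sinh 1}\sin\theta .$$
Up to rescaling the two coordinate axes, this is the degree-two rational map $\zeta\mapsto\frac12(\zeta+\zeta^{-1})$ in the variable $\zeta=e^{t+i\theta}$. The right-hand side lies in $D^2$ exactly when $|t|\le1$. So $j$ is a branched double covering, with branch points $\pm1/\cosh1$. It satisfies
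$$j(z,\pm1)=z^{\pm1},\qquad j(z,-t)=j(z^{-1},t).\tag{3}$$

Choose a smooth path of unit vectors $a(t)\in\mathbb R^3$, $t\in D^1$, with $a(t)=\pm e_3$ for $t$ near $\pm1$. Let $R_t(e^{i\theta})\in \mathrm{SO}(3)\subset\mathrm{SO}(n-1)$ be the rotation through $\theta$ about $a(t)$. Rotating through $\theta$ about $-e_3$ is the same as rotating through $-\theta$ about $e_3$, so
$$R_t(z)=R(z^{\pm1})\qquad\text{for $t$ near $\pm1$}.\tag{4}$$

### Step 3. The covering

Define $f\colon S^1\times N\to Y$ by
$$
f(z,t,x)=
\begin{cases}
(z^{t},\ x)\ \in S^1\times P, & (t,x)\in S^0\times P,\\[3pt]
\big(j(z,t),\ R_t(z)x\big)\ \in D^2\times\partial P, & (t,x)\in D^1\times\partial P.
\end{cases}\tag{5}
$$
Where both lines apply, (3) and (4) show that they give $(z^{\pm1},x)$ and $(z^{\pm1},R(z^{\pm1})x)$. These points are identified in $Y$, so $f$ is well defined.

*Over $S^1\times P$*, the map $f$ is a trivial double covering.

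*Over $D^2\times\partial P$*, it is the diffeomorphism $(z,t,x)\mapsto(z,t,R_t(z)x)$ of $S^1\times D^1\times\partial P$, followed by the branched double covering $j\times\mathrm{id}_{\partial P}$.

*Along the seams*, use one fixed collar of $\partial P$ in every copy of $P$. On the other side use the collars
$$(\pm(1-s),\,x)\in D^1\times\partial P,\qquad \big(j(z,1-s),\,R(z)x\big)\in D^2\times\partial P,$$
for small $s\ge0$. By (3) and (4), in the resulting two-sided collar coordinates $f$ is $(z,s,x)\mapsto(z^{\pm1},s,x)$. So it is a local diffeomorphism there.

Thus $f$ is a smooth branched double covering. Its branch locus is $\{\pm1/\cosh1\}\times\partial P$, a disjoint union of $2k+2$ spheres of dimension $n-2$. By (1) and (2), this proves Theorem 1. ∎

## 3. Arbitrary fibres

The construction needs only that the clutching loop is homotopic to its reverse. This gives the following extension.

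**Theorem 2.** *Let $k,d\ge1$, and let $F_1,\dots,F_k$ be closed, connected, oriented smooth manifolds of the same positive dimension. Let $E_i\to S^2$ be the $F_i$-bundle with smooth clutching loop $g_i\colon(S^1,1)\to(\mathrm{Diff}(F_i),\mathrm{id})$. Suppose that $2d\,[g_i]=0$ in $\pi_1\mathrm{Diff}(F_i)$ for every $i$. Then there is a smooth branched $2d$-fold covering*
$$S^1\times\#_{i=1}^k(S^1\times F_i)\longrightarrow\#_{i=1}^kE_i .$$
*If $d=1$, it is surjective on fundamental groups.*

*Proof.* Let $P$ be the oriented boundary connected sum of the manifolds $[0,1]\times F_i$, formed along the ends $\{0\}\times F_i$. Let $g(z)$ act on $\partial P$ by $g_i(z)$ on $\{1\}\times F_i$ and trivially on the remaining component. Step 1 applies verbatim and gives
$$N=(S^0\times P)\cup(D^1\times\partial P)\cong\#_i(S^1\times F_i),$$
$$Y=(S^1\times P)\cup_g(D^2\times\partial P)\cong\#_iE_i .$$

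The loops $g_i(z^d)$ and $g_i(z^{-d})$ represent $d[g_i]$ and $-d[g_i]$, which are equal by hypothesis. So there is a smooth family $G_t(z)\in\mathrm{Diff}(\partial P)$ with $G_t(z)=g(z^{\pm d})$ for $t$ near $\pm1$. Put
$$
f(z,t,x)=
\begin{cases}
(z^{dt},\ x), & (t,x)\in S^0\times P,\\[3pt]
\big(j(z^d,t),\ G_t(z)x\big), & (t,x)\in D^1\times\partial P.
\end{cases}
$$
The map $z\mapsto z^d$ is an unbranched $d$-fold covering of $S^1$. The checks in Step 3, with $z^{\pm d}$ in place of $z^{\pm1}$, therefore show that $f$ is a smooth branched $2d$-fold covering.

Now let $d=1$. Lift $f$ to the connected covering $\widetilde Y\to Y$ corresponding to the image of $\pi_1(f)$. The lift is an open map with compact image, so it is onto. A branch point has only one preimage under $f$, so $\widetilde Y\to Y$ has one sheet. Hence $\pi_1(f)$ is surjective. ∎

Taking $d=1$, equal fibres and constant loops gives [6, Theorem 3]. More generally, $d=1$ works for any mixture of bundles whose structure groups are groups $\mathrm{SO}(m)$, $m\ge3$, acting smoothly on the fibres. Some $d$ works whenever the structure groups are connected Lie groups with finite fundamental group.

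**Remark.** For double coverings, the hypothesis on the clutching loops cannot be dropped. The Hopf fibration makes $E=S^3\times T^{n-3}$ a $T^{n-2}$-bundle over $S^2$, and the corresponding source would be $T^n$.

A branched double covering $T^n\to E$ would be the quotient map of an involution $\tau$, so that $H^*(E;\mathbb Q)\cong H^*(T^n;\mathbb Q)^\tau$. Since $b_1(E)=n-3$, the $(-1)$-eigenspace of $\tau$ on $H^1(T^n;\mathbb Q)$ would have dimension three. Then $\tau$ would act by $-1$ on $H^n(T^n;\mathbb Q)=\Lambda^nH^1(T^n;\mathbb Q)$. This contradicts $H^n(E;\mathbb Q)\ne0$.
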